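\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\div}{{\rm div}\,}
\def\d{\partial}
\def\ddj{\dot\Delta_j}
\def\tilde{\widetilde}
\def\hat{\widehat}
\newcommand{\n}{\nabla}
\newcommand{\fd}{{\frac{d}{2}}}
\newcommand{\qe}{q_\ee}
\newcommand{\ue}{u_\ee}
\newcommand{\re}{\rho_\ee}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{From the non-local to the local Korteweg model:\\ the exact rate of convergence}
\author{Claude}
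\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic compressible Navier-Stokes system in $\R^d$, $d\geq2$, with a non-local capillarity of range $\ee$, and we determine the exact order in $\ee$ of the distance between its solutions and those of the local Korteweg system. The data have critical regularity and may be large, and the interaction potential only needs a second moment. For potentials with a fourth moment, such as the Gaussian, the error at time $t$ in the critical norm is $O(\ee^2/t)$, and it is never $o(\ee^2)$ on a time interval unless the density is constant there. We also find all the exponents $\alpha$ for which the $O(\ee^\alpha)$ estimate of Charve and Haspot holds.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the models}

Diffuse interface models of liquid-vapour flows account for surface tension by penalizing the variations of the density. The penalty is either local, as in the theory of Korteweg, or given by an interaction between nearby points, as proposed by Van der Waals. We refer to \cite{Ro,CH} for the physical background. In both cases the density $\rho$ and the velocity $u$ satisfy
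$$
\begin{cases}
\d_t\rho+\div(\rho u)=0,\\
\d_t(\rho u)+\div(\rho u\otimes u)-\cA u+\n P(\rho)=\kappa\rho\n L_\ee\rho
\end{cases}
$$
in $\R^d$, $d\geq2$. Here $\kappa>0$, the pressure $P$ is smooth on $]0,\infty[$ (it need not be monotone), and
$$\cA u=\mu\Delta u+(\lambda+\mu)\n\div u,\qquad \mu>0,\quad \nu=\lambda+2\mu>0.$$
The local model corresponds to $L_0=\Delta$, and the non-local one to
$$L_\ee f=\frac{\phi_\ee*f-f}{\ee^2},\qquad \phi_\ee=\ee^{-d}\phi(\cdot/\ee),\qquad 0<\ee\leq1.$$
Our only assumptions on the interaction potential are
\begin{equation}
\phi\in L^1(\R^d),\quad \phi\geq0,\quad \phi\mbox{ even},\quad \int\phi\,dx=1,\quad \int x_ix_k\,\phi\,dx=2\delta_{ik}.
\label{pot}
\end{equation}
The last condition is the normalization for which $L_\ee$ tends to $\Delta$. The Gaussian potential $\hat\phi=e^{-|\xi|^2}$ and the potential $\hat\phi=(1+|\xi|^2)^{-1}$ of the order-parameter model both satisfy \eqref{pot}.

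With $\rho=1+q$ and $\Pi'(\rho)=P'(\rho)/\rho$, the system becomes
$$
\begin{cases}
\d_tq+\div(\rho u)=0,\\
\d_tu+u\cdot\n u-\rho^{-1}\cA u+\n\Pi(\rho)=\kappa\n L_\ee q.
\end{cases}
\leqno{(R_\ee)}
$$
We write $(K)$ for $(R_0)$. Our aim is to compare a solution $U=(q,u)$ of $(K)$ with the solution $U_\ee=(\qe,\ue)$ of $(R_\ee)$ that has the same initial data.

\subsection{Known results}

\subsubsection*{Results for small data}
Global solutions of $(K)$ near a stable equilibrium were constructed in critical spaces by Danchin and Desjardins \cite{DD}. For the Gaussian potential, Charve and Haspot \cite{CH} obtained the corresponding solutions of $(R_\ee)$ and proved that
\begin{equation}
\|U_\ee-U\|_{E_\ee^{\fd-\alpha}}\leq C\ee^\alpha
\label{CHest}
\end{equation}
for $0<\alpha<1$ if $d=2$, and for $0<\alpha\leq1$ if $d\geq3$. The norm, recalled below, is $\alpha$ derivatives weaker than the critical one. In the critical norm, convergence is known without a rate. The underlying linear estimates were refined in \cite{CH2}, and Charve \cite{C1} obtained \eqref{CHest} for the order-parameter model, with the same exponents.

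\subsubsection*{Results for large data}
For these two potentials, Charve \cite{C2} treated large critical data without vacuum. He proved existence on a short time interval independent of $\ee$ and, on that interval, convergence in the critical norm and the analogue of \eqref{CHest}, again with the same exponents.

\subsubsection*{Other approaches}
Relative energy methods compare solutions of order-parameter or relaxed models with a sufficiently smooth solution of the local model, see \cite{GLT,CRW}. Rates for the convergence of non-local operators to local ones, with applications to the Cahn-Hilliard equation, are studied in \cite{AH,AHK}.

\subsection{Littlewood-Paley theory and Besov spaces}

\subsubsection{Littlewood-Paley theory}

Let $\ddj=\varphi(2^{-j}D)$ be the homogeneous dyadic blocks, with $\varphi$ supported in an annulus $\cC$. We write $f_j=\ddj f$, $\|\cdot\|$ for the norm of $L^2(\R^d)$, and
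$$B^s_r=\dot B^s_{2,r}\quad(r\in\{1,\infty\}),\qquad B^s=B^s_1 .$$
The Chemin-Lerner norm on an interval $J$ is $\|f\|_{\tilde L^\theta_JB^s_r}=\big\|2^{js}\|f_j\|_{L^\theta(J;L^2)}\big\|_{\ell^r}$, and $\tilde\cC_JB^s=\cC(J;B^s)\cap\tilde L^\infty_JB^s$. We recall that $B^\fd\hookrightarrow L^\infty$. The following estimates are classical (see \cite[Chapter 2]{BCD}).

\begin{prop}\label{prod}
\begin{enumerate}
\item We have $\|fg\|_{B_r^{s_1+s_2-\fd}}\ls\|f\|_{B^{s_1}}\|g\|_{B^{s_2}_r}$ if $s_1\leq\fd$ and either $r=1$, $s_2\leq\fd$, $s_1+s_2>0$, or $r=\infty$, $s_2<\fd$, $s_1+s_2\geq0$.
\item If $s>0$, then $\|f^2\|_{B^s_r}\ls\|f\|_{L^\infty}\|f\|_{B^s_r}$.
\item If $s>0$, $F$ is smooth and $F(0)=0$, then $\|F(f)\|_{B^s}\leq C(\|f\|_{L^\infty})\|f\|_{B^s}$. Here $f$ may be vector-valued.
\end{enumerate}
The same estimates hold in Chemin-Lerner norms, with H\"older's rule for the time exponents.
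\end{prop}

We also need a standard commutator estimate. Since we use an endpoint case, its proof is recalled in the appendix.

\begin{lem}\label{comm}
Let $\psi\in\cC_c^\infty(\R^d\setminus\{0\})$ and $b\in\R+B^\fd$. If $-\fd-1<\sigma<\fd$, or if $\sigma=-\fd-1$ and $r=\infty$, then
$$\Big\|2^{j(\sigma+1)}\big\|[\psi(2^{-j}D),b]f\big\|\Big\|_{\ell^r}\ls\|\n b\|_{B^\fd}\|f\|_{B^\sigma_r},$$
and similarly in Chemin-Lerner norms.
\end{lem}

\subsubsection{Hybrid Besov spaces}

Set $\gamma_j=\min(4^j,\ee^{-2})$, with $\gamma_j=4^j$ if $\ee=0$. For a pair $W=(a,w)$ made of a function and a vector field, let
$$|W|_j=(1+2^j)\|a_j\|+\|w_j\|,\qquad |W|_{j,\ee}=\gamma_j(1+2^j)\|a_j\|+4^j\|w_j\|.$$

\begin{defi}
We set $\|W\|_{X^s_r}=\big\|2^{j(s-1)}|W|_j\big\|_{\ell^r}$, $\|W\|_{Y_\ee}=\sum_j2^{j(\fd-1)}|W|_{j,\ee}$ and
$$\|W\|_{E^s_{\ee,r}(J)}=\Big\|2^{j(s-1)}\Big(\sup_J|W|_j+\int_J|W|_{j,\ee}\,dt\Big)\Big\|_{\ell^r}.$$
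The index $r$ is omitted when $r=1$, and $s$ is omitted when $s=\fd$. The space $E_\ee(J)$ consists of the $W\in\cC(J;X)$ with finite norm.
\end{defi}

Thus $X=(B^{\fd-1}\cap B^\fd)\times(B^{\fd-1})^d$ is the critical space, and the norm $E^{\fd-\alpha}_\ee(\R_+)$ is equivalent, uniformly in $\ee$, to the one in the convergence theorem of \cite{CH}. As $4^j\leq(1+2^j)^2\gamma_j$, the Cauchy-Schwarz inequality gives
\begin{equation}
\|a\|_{B^\fd}^2+\|w\|_{B^\fd}^2\leq\|W\|_X\|W\|_{Y_\ee}.
\label{interp}
\end{equation}

\subsection{The Korteweg system}

\begin{defi}\label{adm}
A solution $U=(q,u)$ of $(K)$ on an interval $I$ is admissible if
$$q\in\tilde\cC_IB^\fd\cap L^1_IB^{\fd+2},\qquad u\in\tilde\cC_IB^{\fd-1}\cap L^1_IB^{\fd+1},\qquad\inf_{I\times\R^d}\rho>0,$$
and if one of the following holds:
\begin{itemize}
\item $I=[0,T]$ with $T<\infty$;
\item $I=\R_+$, $P'(1)>0$ and $q\in\tilde L^\infty_IB^{\fd-1}\cap L^1_IB^{\fd+1}$.
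\end{itemize}
\end{defi}

No smallness is required. By \cite[Theorem 1]{C2}, any $(q_0,u_0)\in B^\fd\times B^{\fd-1}$ with $\inf\rho_0>0$ generates an admissible solution on some $[0,T]$, and we may take for $T$ any time smaller than the lifespan of the solution in this class. By \cite{DD}, if $P'(1)>0$ and the data are small in $X$, the solution is global and belongs to $E_0(\R_+)$, so it is admissible on $\R_+$. The second case also contains the large solutions that become small in $X$ at some time.

\subsection{Notations and main results}

In the whole paper $\phi$ satisfies \eqref{pot} and $U$ is an admissible solution on $I$. Constants may depend on $U$, $I$, $\phi$ and the coefficients of the system. Unless otherwise indicated they depend neither on $\ee$ nor on the subinterval of $I$ under consideration.

We first extend the existence results of \cite{CH,C2} to all of $I$ and to all potentials.

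\begin{thm}\label{thexist}
There is $\ee_0>0$ such that for $0<\ee\leq\ee_0$ system $(R_\ee)$ has a solution $U_\ee$ on $I$ with $U_\ee(0)=U(0)$ and $U_\ee-U\in E_\ee(I)$, and
$$\lim_{\ee\to0}\|U_\ee-U\|_{E_\ee(I)}=0.$$
On each $[0,\tau]\subset I$ it is the only solution with these data such that $\inf\re>0$, $\qe\in\tilde\cC B^\fd$ and $\ue\in\tilde\cC B^{\fd-1}\cap L^1B^{\fd+1}$.
\end{thm}

The rate is governed by the truncated moment
$$\omega(s)=\int_{\R^d}|x|^2\min(1,s^2|x|^2)\,\phi(x)\,dx,$$
a quantity of the kind that governs rates in the central limit theorem \cite{Ha}. The function $\omega$ is nondecreasing, is bounded by $2d$, tends to $0$ at $0$, and satisfies
\begin{equation}
\omega(\theta s)\leq\max(1,\theta^2)\,\omega(s)\qquad(\theta,s>0).
\label{doubling}
\end{equation}
Our main result is the following.

\begin{thm}\label{thrate}
There are $\ee_0,C>0$ such that for all $0<\ee\leq\ee_0$ and $\tau\in I\setminus\{0\}$,
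\begin{equation}
\|U_\ee(\tau)-U(\tau)\|_X\leq\|U_\ee-U\|_{E_\ee(I\cap[\tau,\infty[)}\leq C\,\omega\Big(\frac{\ee}{\sqrt\tau}\Big).
\label{upper}
\end{equation}
Conversely, let $J=[t_1,t_2]\subset I$ with $0<t_1<t_2$, and assume that $\rho\not\equiv1$ on $J\times\R^d$. Then there are $c_J,C_J>0$ such that for all small $\ee$,
\begin{equation}
c_J\,\omega(\ee)\leq\|U_\ee-U\|_{L^1(J;X)}\leq C_J\,\omega(\ee).
\label{lower}
\end{equation}
\end{thm}

\begin{rem}
As $s$ decreases to $0$, $\omega(s)/s^2$ increases to $\int|x|^4\phi\,dx$. When this moment is finite, as in \cite{CH,CH2,C1,C2}, we get in every dimension $d\geq2$
$$\|(\re-\rho)(t)\|_{B^{\fd-1}\cap B^\fd}+\|(\ue-u)(t)\|_{B^{\fd-1}}\leq C\,\frac{\ee^2}{\ee^2+t}.$$
By \eqref{lower} the power $\ee^2$ cannot be improved, and the fourth moment is necessary to reach it. If $\phi(x)\approx|x|^{-d-2-\beta}$ at infinity, the exact order is $\ee^\beta$ for $0<\beta<2$ and $\ee^2|\log\ee|$ for $\beta=2$. Optimality refers here to the order in $\ee$; we make no such claim about the dependence on $t$.
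\end{rem}

We next determine the range of validity of \eqref{CHest}.

\begin{thm}\label{thrange}
Assume that $\int|x|^4\phi\,dx<\infty$, and let $\alpha>0$.
\begin{enumerate}
\item If $\alpha\leq2$ and $\alpha<d-1$, then \eqref{CHest} holds on $I$ for small $\ee$.
\item Replace in \eqref{CHest} the term $\|\ue-u\|_{\tilde L^\infty B^{\fd-1-\alpha}}$ by $\|\re\ue-\rho u\|_{\tilde L^\infty B^{\fd-1-\alpha}}$. The resulting estimate holds for all $\alpha\leq2$ and $d\geq2$, with summation index $r=\infty$ in the single case $d=\alpha=2$.
\item The range in 1 is optimal. If $\alpha>2$, then \eqref{CHest} fails unless $\rho\equiv1$. If $d\in\{2,3\}$ and $\alpha\geq d-1$, there are arbitrarily small Schwartz data for which the left-hand side of \eqref{CHest} is infinite for all small $\ee$.
\end{enumerate}
\end{thm}

In \cite{CH}, $U$ is viewed as an approximate solution of $(R_\ee)$. We do the same at the critical level. Two derivatives below, we exchange the roles and view $U_\ee$ as an approximate solution of $(K)$, written in conservative form. The non-local capillary force has a cancellation, reflecting the conservation of momentum, which allows us to estimate the consistency error at this low regularity even for $d=2$. A time weight then recovers the two derivatives, as in the error estimates for parabolic problems with nonsmooth data \cite{Th}.

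Section 2 contains the linear estimates. Sections 3, 4 and 5 contain the proofs of the three theorems, and the appendix those of two technical lemmas.

\section{A priori estimates}

Let $p=P'(1)$ if $I=\R_+$ and $p=1$ otherwise, and set
$$\Lambda=p-\kappa L_\ee,\qquad M_\ee=L_\ee-\Delta,\qquad k_\ee(\xi)=|\xi|^2\omega(\ee|\xi|).$$
We denote the symbols of these operators by $L_\ee(\xi)$ and $M_\ee(\xi)$. The next lemma is proved in the appendix.

\begin{lem}\label{symb}
We have $-L_\ee(\xi)\approx\min(|\xi|^2,\ee^{-2})$ and
\begin{gather}
M_\ee(\xi)\approx\int(x\cdot\xi)^2\min\big(1,\ee^2(x\cdot\xi)^2\big)\phi(x)\,dx,\label{Mequiv}\\
M_\ee(\xi)+|\xi||\n M_\ee(\xi)|\ls k_\ee(\xi),\label{Mk}\\
k_\ee(\xi)\ls\omega(\ee/\sqrt\tau)\,(1+\tau|\xi|^2)\min(|\xi|^2,\ee^{-2})\quad\mbox{if }\tau\geq\ee^2.\label{ktau}
\end{gather}
If $\int|x|^4\phi\,dx<\infty$, then $k_\ee(\xi)\ls\ee^2|\xi|^2\min(|\xi|^2,\ee^{-2})$.
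\end{lem}

Fix $\eta_0\in]0,1]$ such that $\|a\|_{B^\fd}\leq\eta_0$ implies $|a|\leq\frac12\inf\rho$. By Proposition \ref{prod}, if $\|a\|_{\tilde L^\infty B^\fd}\leq\eta_0$, any smooth function of $(\rho,\rho+a)\in]0,\infty[^2$ is bounded in $\R+\tilde L^\infty B^\fd$. It is therefore a multiplier of $B^\sigma$ for $-\fd<\sigma\leq\fd$, and of $B^\sigma_\infty$ for $-\fd\leq\sigma<\fd$. We use this without further comment.

Given $\bar W=(\bar a,\bar w)$, put $v=u+\bar w$ and $\varpi=\int_0^1\Pi'(\rho+\theta\bar a)\,d\theta-p$. We define a linear operator acting on $W=(a,w)$ by
\begin{gather*}
\cL_\ee[\bar W]W=\big(\d_ta+\div(av+\rho w),\ \d_tw-\rho^{-1}\cA w+\n\Lambda a+\ell(W)\big),\\
\ell(W)=v\cdot\n w+w\cdot\n u+\frac{a\,\cA v}{\rho(\rho+\bar a)}+\n(\varpi a).
\end{gather*}
Then $U+W$ solves $(R_\ee)$ if and only if
\begin{equation}
\cL_\ee[W]W=H_\ee,\qquad H_\ee=(0,\kappa\n M_\ee q).
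\label{diff}
\end{equation}
The goal of this section is the following estimate.

\begin{prop}\label{apriori}
There is $C_0$ such that for all $\ee\in[0,1]$, $J=[t_0,t_1]\subset I$ and $W,\bar W\in E_\ee(J)$ with $\|\bar W\|_{E_\ee(J)}\leq\eta_0$,
$$\|W\|_{E_\ee(J)}\leq C_0\big(\|W(t_0)\|_X+\|\cL_\ee[\bar W]W\|_{L^1(J;X)}\big).$$
\end{prop}

\subsection{Preliminary result}

We begin with a single dyadic block. The energy functional comes from \cite{D1,CH}, and from \cite{C2} for variable coefficients. We need a version that is global in time and covers both the velocity and the momentum formulations.

\begin{lem}\label{block}
Let $\ee\in[0,1]$ and $\beta_1,\beta_2,\beta_3\in\{1,\rho,\rho^{-1}\}$. Let $(a,w)$ be absolutely continuous from $J=[t_0,t_1]\subset I$ to $L^2$, with spectrum in $2^j\cC$, and satisfy
$$\d_ta+v\cdot\n a+\beta_1\div w=f,\qquad\d_tw-\beta_2\cA w+\beta_3\n\Lambda a=g.$$
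Set $h=(1+2^j)\|a\|+\|w\|$, $S=(1+2^j)\|f\|+\|\n f\|+\|g\|$ and
$$\Gamma=\|(\d_t\rho,\n\rho,\n v)\|_{L^\infty}+\|(\n\rho,v)\|_{L^\infty}^2.$$
Then
$$\sup_Jh+\int_J\big(\gamma_jh+4^j\|w\|\big)dt\leq Ce^{C\int_J\Gamma}\Big(h(t_0)+\int_JS\,dt\Big).$$
\end{lem}

\noindent\textbf{Proof:} Let $D^2=4^j\|w\|^2+(1+\gamma_j)4^j\|a\|^2$, so that $D^2\gtrsim\gamma_jh^2$. We write $\cE$ for any quantity bounded by $C(\Gamma h^2+\Gamma^{1/2}Dh+Sh)$.

We have $\cA w=\nu\n\div w+\mu\,\div\Omega$, where $\Omega_{ik}=\d_kw^i-\d_iw^k$. If $\beta$ is a power of $\rho$, integration by parts gives
\begin{align}
-\int\beta\,w\cdot\cA w&=\int\beta\Big(\nu|\div w|^2+\frac\mu2|\Omega|^2\Big)+\cE\geq c4^j\|w\|^2+\cE,\label{ipp1}\\
\int\beta\,\cA w\cdot\n a&=\nu\int\beta\,\n\div w\cdot\n a+\cE.\label{ipp2}
\end{align}
In \eqref{ipp2} we used $\Omega:\n^2a=0$. Consider
$$e_1=\frac12\int\frac{\beta_1}{\beta_3}|w|^2+\frac12\int a\Lambda a,\qquad e_2=\int\frac{w\cdot\n a}{\beta_3}+\frac\nu2\int\frac{\beta_2}{\beta_1\beta_3}|\n a|^2.$$
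When we differentiate these quantities, the source terms and the time derivatives of the weights contribute $\cE$.

In $e_1'$ the two coupling terms add up to $\int(w\cdot\n\beta_1)\Lambda a$. This is at most $C\|\n\rho\|_{L^\infty}(1+4^j)\|a\|\|w\|=\cE$. The transport term satisfies
$$\Big|\int(v\cdot\n a)\Lambda a\Big|\ls\|\n v\|_{L^\infty}\|a\|^2+\|v\|_{L^\infty}2^j\gamma_j\|a\|^2=\cE,$$
because $2^j\gamma_j\|a\|^2\leq(\gamma_j^{1/2}2^j\|a\|)(2^j\|a\|)\leq Dh$. With \eqref{ipp1} we obtain
$$e_1'+c4^j\|w\|^2\leq\cE.$$
For the two parts of $e_2$ we find
\begin{gather*}
\frac d{dt}\int\frac{w\cdot\n a}{\beta_3}=\int\frac{\beta_2}{\beta_3}\cA w\cdot\n a-\int\n a\cdot\Lambda\n a+\int\div\Big(\frac w{\beta_3}\Big)(v\cdot\n a+\beta_1\div w)+\cE,\\
\frac\nu2\frac d{dt}\int\frac{\beta_2}{\beta_1\beta_3}|\n a|^2=-\nu\int\frac{\beta_2}{\beta_3}\n\div w\cdot\n a+\cE,
\end{gather*}
where the transport term of the second line has been integrated by parts. The terms of highest order cancel by \eqref{ipp2}, and the last integral of the first line is at most $C4^j\|w\|^2+\cE$. Hence, by Lemma \ref{symb},
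$$e_2'+c(1+\gamma_j)4^j\|a\|^2\leq C4^j\|w\|^2+\cE.$$
For a small fixed $\theta>0$, the function $e=e_1+\theta e_2$ is equivalent to $h^2$, and Young's inequality yields $e'+c\gamma_je\leq C\Gamma e+CS\sqrt e$. This gives the bound for $\sup h+\gamma_j\int h$, and proves the lemma if $\gamma_j=4^j$.

Finally, pairing $\d_tw-\beta_2\cA w$ with $w/\beta_2$ shows that
\begin{equation}
\sup_J\|w\|+4^j\int_J\|w\|\leq Ce^{C\int_J\|\d_t\rho\|_{L^\infty}}\Big(\|w(t_0)\|+\int_J\|\d_tw-\beta_2\cA w\|\Big).
\label{heat}
\end{equation}
If $\gamma_j=\ee^{-2}\geq1$, then $\|\n\Lambda a\|\ls\gamma_jh$, so \eqref{heat} provides the missing term. $\blacksquare$

\subsection{Proof of the proposition}

Let $(F,G)=\cL_\ee[\bar W]W$. By Definition \ref{adm} and \eqref{interp}, the function
$$\Theta=|P'(1)-p|+\|(q,u,v)\|_{B^{\fd+1}}+\|(q,\n q,\bar a,u,v)\|^2_{B^\fd}$$
is bounded in $L^1(J)$. The mass equation gives $\Gamma\ls\Theta$. We apply Lemma \ref{block} to $(a_j,w_j)$ with $(\beta_1,\beta_2,\beta_3)=(\rho,\rho^{-1},1)$ and
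\begin{align*}
f&=\ddj(F-w\cdot\n q-a\,\div v)+[v,\ddj]\cdot\n a+[\rho,\ddj]\div w,\\
g&=\ddj(G-\ell(W))+[\ddj,\rho^{-1}]\cA w.
\end{align*}
Proposition \ref{prod} gives
$$\big\|\big(w\cdot\n q+a\,\div v,\ \ell(W)\big)\big\|_X\ls\Theta\|W\|_X+\Theta^{1/2}\|(a,w)\|_{B^\fd}.$$
For the commutators we use Lemma \ref{comm}, with $\sigma\in\{\fd-2,\fd-1\}$ in $f$ and $\sigma=\fd-2$ in $g$. The gradient of $f$ is handled by the identity $\n[b,\ddj]=[b,\n\ddj]+(\n b)\ddj$. The contribution of the commutators to $\sum_j2^{j(\fd-1)}S$ is thus at most
$$C\|v\|_{B^{\fd+1}}\|W\|_X+C\|q\|_{B^{\fd+1}}\big(\|w\|_{B^{\fd-1}}+\|w\|_{B^\fd}\big).$$
Summing over $j$ and using \eqref{interp}, we get for $t\in J$
\begin{multline*}
\|W\|_{E_\ee([t_0,t])}\ls\|W(t_0)\|_X+\|(F,G)\|_{L^1(J;X)}\\
+\int_{t_0}^t\Big(\Theta\|W\|_X+\big(\Theta\|W\|_X\|W\|_{Y_\ee}\big)^{1/2}\Big)dt'.
\end{multline*}
Young's inequality and Gronwall's lemma complete the proof. $\blacksquare$

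\section{Proof of Theorem \ref{thexist}}

By \eqref{Mk} and dominated convergence,
$$\eta_\ee\overset{def}{=}C_0\|H_\ee\|_{L^1(I;X)}\ls\sum_j\omega(\ee2^j)\,2^{j(\fd+2)}\|q_j\|_{L^1(I;L^2)}\longrightarrow0.$$
We fix $\ee>0$ so small that $\eta_\ee<\eta_0$, and solve \eqref{diff} with $W(0)=0$ on an arbitrary $[0,\tau]\subset I$. If $I=\R_+$, uniqueness allows us to glue these solutions together.

We use two linear facts. First, let $v\in L^1B^{\fd+1}\cap L^2B^\fd$ and $\sigma\in\{\fd-1,\fd\}$. Then the equation $\d_ta+\div(av)=f$ is well posed in $B^\sigma$ (see \cite[Chapter 3]{BCD}), and
\begin{equation}
\|a\|_{\tilde L^\infty_JB^\sigma}\leq\exp\big(C\|v\|_{L^1_JB^{\fd+1}}\big)\big(\|a(t_0)\|_{B^\sigma}+\|f\|_{L^1_JB^\sigma}\big).
\label{transport}
\end{equation}
Second, let $J$ be so short that $\|\n q\|_{\tilde L^2_JB^\fd}$ is small, and let $(\sigma,r)$ be $(\fd-1,1)$ or $(\fd-2,\infty)$. Then \eqref{heat}, and Lemma \ref{comm} with index $\sigma-1$, give
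\begin{equation}
\|w\|_{\tilde L^\infty_JB^\sigma_r}+\|w\|_{\tilde L^1_JB^{\sigma+2}_r}\ls\|w(t_0)\|_{B^\sigma_r}+\|\d_tw-\rho^{-1}\cA w\|_{\tilde L^1_JB^\sigma_r}.
\label{lame}
\end{equation}
This holds uniformly when $\rho$ is replaced by $1+\theta q$, $0\leq\theta\leq1$. By the method of continuity, the Cauchy problem for $\d_t-\rho^{-1}\cA$ is therefore well posed in $B^{\fd-1}$.

\subsection{Existence}

\subsubsection{Step 1: The linear problem}

Let $\|\bar W\|_{E_\ee([0,\tau])}\leq\eta_0$. Given $W'=(a',w')$, we solve successively
$$\d_tw-\rho^{-1}\cA w=\kappa\n M_\ee q-\n\Lambda a'-\ell(W'),\qquad\d_ta+\div(av)=-\div(\rho w).$$
Since $\Lambda$ is bounded on $B^\fd$ for fixed $\ee$,
$$\|\n\Lambda a'+\ell(W')\|_{L^1_JB^{\fd-1}}\leq C_\ee\big(|J|+\|v\|_{L^1_JB^{\fd+1}}+\|(u,v)\|_{L^2_JB^\fd}\big)\|W'\|_{E_\ee(J)}.$$
So $W'\mapsto(a,w)$ is a contraction on short intervals $J$, whatever the initial value. After finitely many steps we obtain the solution $W={\mathcal T}\bar W\in E_\ee([0,\tau])$ of $\cL_\ee[\bar W]W=H_\ee$, $W(0)=0$. By Proposition \ref{apriori} it is unique and its norm is at most $\eta_\ee$. The equations and Proposition \ref{prod} bound $\d_tW$ in $L^2B^{\fd-2}_\infty$. Hence there is $R$, independent of $\bar W$, such that
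\begin{equation}
\|W(t)-W(t')\|_{B^{\fd-2}_\infty}\leq R|t-t'|^{1/2}\qquad(0\leq t,t'\leq\tau).
\label{holder}
\end{equation}

\subsubsection{Step 2: The fixed point}

Let $\cB$ be the set of $W$ that satisfy $W(0)=0$, $\|W\|_{E_\ee([0,\tau])}\leq\eta_0$ and \eqref{holder}. It is convex and stable under $\mathcal T$. By Ascoli's theorem and Fatou's lemma it is compact in $\cC([0,\tau];H^{-1}_{loc})$.

On $\cB$ the first components are bounded in $L^\infty(H^1_{loc}\cap L^\infty)$, and the second ones in $L^1H^2_{loc}\cap L^2H^1_{loc}$. Along a convergent sequence, the first components and the coefficients built from them therefore converge in $L^\infty H^{1/2}_{loc}$. The second components converge in $L^1H^{3/2}_{loc}\cap L^2L^2_{loc}$, and weakly in $L^2H^1_{loc}$. This allows us to pass to the limit in each term of $\cL_\ee[\bar W]W$. By uniqueness for the linear problem, $\mathcal T$ is continuous on $\cB$. The Schauder-Tychonoff theorem gives a solution of \eqref{diff} with $\|W\|_{E_\ee([0,\tau])}\leq\eta_\ee$.

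\subsection{Uniqueness}

We follow the logarithmic argument of Danchin \cite{D2}. Let $U_1,U_2$ be two solutions as in the statement. Since $\d_t(q_i-q)\in L^2B^{\fd-1}$, we have $U_i-U\in E_\ee([0,\tau])$. Proposition \ref{apriori} and a continuity argument show that its norm is at most $\eta_\ee$, so it also satisfies \eqref{holder}. Suppose that $(b,z)=U_1-U_2$ vanishes at $t_0$. We have $\d_tb+\div(bu_1)=-\div(\rho_2z)$ and
\begin{multline*}
\d_tz-\rho^{-1}\cA z=(\rho_1^{-1}-\rho^{-1})\cA z-u_1\cdot\n z-z\cdot\n u_2\\
-\frac{b\,\cA u_2}{\rho_1\rho_2}-\n\big(\Pi(\rho_1)-\Pi(\rho_2)-\kappa L_\ee b\big).
\end{multline*}
Let $y(t)$ be the norm of $z$ in $\tilde L^\infty B^{\fd-2}_\infty\cap\tilde L^1B^\fd_\infty$ on $[t_0,t]$. It is finite by \eqref{holder}. In $\tilde L^1B^{\fd-2}_\infty$, the first three terms on the right are bounded by $C(\eta_\ee+\|(u_1,u_2)\|_{\tilde L^2B^\fd})y$. They are absorbed in \eqref{lame} if $\ee_0$ and $t-t_0$ are small, and so
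$$y(t)\leq C_\ee\int_{t_0}^t\big(1+\|u_2\|_{B^{\fd+1}}\big)\|b\|_{B^{\fd-1}}\,dt'.$$
As $z\in L^1(B^{\fd-1}\cap B^{\fd+1})$, estimate \eqref{transport} gives, for every $N\geq1$,
$$\|b(t)\|_{B^{\fd-1}}\ls\|z\|_{L^1([t_0,t];B^\fd)}\ls Ny(t)+2^{-N}.$$
Thus $\|b\|_{B^{\fd-1}}\ls y\log(e+1/y)$, and Osgood's lemma shows that $y$ and $b$ vanish near $t_0$. It follows that $U_1=U_2$. $\blacksquare$

\section{Proof of Theorem \ref{thrate}}

From now on we fix
$$r=1\ \mbox{ if }d\geq3,\qquad r=\infty\ \mbox{ if }d=2.$$
With this choice, Proposition \ref{prod} contains the laws
\begin{equation}
B^\fd\cdot B_r^\sigma\subset B_r^\sigma\quad\big(\sigma=\tfrac d2-2,\ \tfrac d2-1\big),\qquad B^{\fd-1}\cdot B_r^{\fd-1}\subset B_r^{\fd-2}.
\label{laws}
\end{equation}

\subsection{Smoothing for the Korteweg system}

\begin{lem}\label{smooth}
We have $\|t\Delta U\|_{E_0(I)}<\infty$. In particular,
\begin{equation}
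tq\in L^1_IB^{\fd+4},\qquad\|(q,u)(t)\|_{B^{\fd+1}}\ls t^{-1},\qquad\|u(t)\|_{B^\fd}\ls t^{-1/2}.
\label{smoothest}
\end{equation}
If $U(0)\in\cS(\R^d)$, then $\Delta U\in E_0(I)$.
\end{lem}

\noindent\textbf{Proof:} We use a variant of the parameter trick of Angenent \cite{An}. Splitting the time integral of the $j$-th block at $t=4^{-j}$, we see that for any $W$,
\begin{equation}
\|t^{-1/2}\n W\|_{L^1([0,\tau];X)}\ls\|W\|_{E_0([0,\tau])}.
\label{sqrt}
\end{equation}
In the same way $t^{-1/2}\n U\in L^1(I;X)$. (When $I$ is bounded, the low frequencies of $q$ are handled by $\n q\in L^\infty B^{\fd-1}$.)

Let $\mathbf e_k$ be a coordinate vector, $U^h(t,x)=U(t,x+h\sqrt t\,\mathbf e_k)$ and $W^h=U^h-U$. Then
$$\cL_0[W^h]W^h=\frac h{2\sqrt t}\,\d_kU^h,\qquad W^h(0)=0.$$
Fix $[0,\tau]\subset I$. Since $|W^h|_j\ls\min(1,2^j|h|\sqrt\tau)|U|_j$, we have $W^h\to0$ in $E_0([0,\tau])$ as $h\to0$. For small $h$, Proposition \ref{apriori} then gives $\|W^h\|_{E_0([0,\tau])}\leq C|h|$, with $C$ independent of $\tau$.

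The norm of $W=(a,w)$ in $E_0$ controls $(a,\n a,w)$ in $L^2B^\fd$. Hence Proposition \ref{prod} gives
$$\|(\cL_0[W]-\cL_0[0])W\|_{L^1X}\ls\|W\|_{E_0}^2\qquad\mbox{if }\|W\|_{E_0}\leq\eta_0.$$
Together with \eqref{sqrt}, this shows that in $L^1([0,\tau];X)$
$$\cL_0[0](W^h+W^{-h})=\frac h{2\sqrt t}\,\d_k(W^h-W^{-h})+O(h^2)=O(h^2).$$
So $\|W^h+W^{-h}\|_{E_0([0,\tau])}\leq Ch^2$. We divide by $h^2$ and let $h\to0$. Fatou's lemma gives $\|t\d_k^2U\|_{E_0([0,\tau])}\leq C$, which is the first claim.

For Schwartz data we use the shift $h\mathbf e_k$ instead. The source term disappears, while $W^h(0)=O(h)$ and $W^h(0)+W^{-h}(0)=O(h^2)$ in $X$. The same argument bounds $\|\Delta U\|_{E_0(I)}$, and continuity in time follows from that of each block. $\blacksquare$

\subsection{Stability two derivatives below the critical level}

Let $Q$ be the symmetric bilinear map such that $Q(\xi,\xi)=\xi\otimes\xi+\frac12|\xi|^2{\rm Id}$, and set
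\begin{gather*}
\cK(q)=\n\Delta\Big(q+\frac{q^2}2\Big)-\div Q(\n q,\n q),\\
\Phi(q,m)=\div\frac{m\otimes m}{1+q}-\cA\frac m{1+q}+\n P(1+q)-\kappa\cK(q).
\end{gather*}
For smooth $q$ we have $\cK(q)=(1+q)\n\Delta q$. By \eqref{laws}, $\cK$ is continuous from $B^\fd$ to $B_r^{\fd-3}$, so it can be applied to $\qe$. In terms of $m=\rho u$, system $(K)$ reads $\d_tq+\div m=0$, $\d_tm+\Phi(q,m)=0$.

\begin{prop}\label{weak}
There are $\eta,C>0$ with the following property. Let $[0,\tau]\subset I$, and let $V=(a,n)\in\cC([0,\tau];X)$ satisfy $V(0)=0$, $\|a\|_{\tilde L^\infty(B^{\fd-1}\cap B^\fd)}+\|n\|_{\tilde L^\infty B^{\fd-1}}\leq\eta$ and
$$\d_ta+\div n=F,\qquad\d_tn+\Phi(q+a,m+n)-\Phi(q,m)=G.$$
Then, with $z=\frac{m+n}{\rho+a}-u$,
$$\|V\|_{E^{\fd-2}_{0,r}([0,\tau])}+\|z\|_{\tilde L^1_{[0,\tau]}B_r^{\fd-1}}\leq C\|(F,G)\|_{L^1([0,\tau];X_r^{\fd-2})}.$$
\end{prop}

\noindent\textbf{Proof:} We assume that the right-hand side is finite, and first check that $y(J)=\|V\|_{E^{\fd-2}_{0,r}(J)}$ is finite for $J\subset[0,\tau]$. The first equation gives $a\in\tilde L^\infty B_r^{\fd-2}$. By \eqref{laws}, $\Phi(q+a,m+n)-\Phi(q,m)$ then belongs to $L^\infty B_r^{\fd-3}$, so $n\in\tilde L^\infty B_r^{\fd-3}$. By interpolation $n\in L^\infty B^{\fd-2}$, and the first equation now gives $a\in\tilde L^\infty B_r^{\fd-3}$. The integral part of $y(J)$ is finite because $V\in L^1([0,\tau];X)$.

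Next we observe that
$$z=\frac{n-au}{\rho+a}=\frac n\rho-\frac{a(u+z)}\rho,$$
and that $P(\rho+a)-P(\rho)=P'(\rho)a+P_2a^2$, where $P_2$ is a smooth function of $(\rho,\rho+a)$. The second equation becomes
\begin{equation}
\d_tn-\cA(\rho^{-1}n)+p\n a-\kappa\n\Delta(\rho a)=G-\cN,
\label{eqn}
\end{equation}
where
\begin{align*}
\cN={}&\div\Big(n\otimes u+u\otimes n-a\,u\otimes u+2\kappa Q(\n q,\n a)\Big)+\cA\frac{au}\rho+\n\big((P'(\rho)-p)a\big)\\
&+\div\Big((n-au)\otimes z+\kappa Q(\n a,\n a)\Big)+\n(P_2a^2)+\cA\frac{az}\rho-\frac\kappa2\n\Delta(a^2).
\end{align*}
The quantity
$$\chi(J)=\|(q,\n q,u)\|_{\tilde L^2_JB^\fd}+\int_J|P'(1)-p|\,dt$$
is finite for $J=I$. Given $\eta\leq\eta_0$, we can therefore cut $I$ into finitely many intervals on which $\chi\leq\eta$. Let $J=[t_0,t_1]$ be the intersection of one of them with $[0,\tau]$, and $y=y(J)$. The constants below do not depend on $\eta$. By interpolation, $y$ controls
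\begin{gather*}
n\ \mbox{ in }\ \tilde L^2B_r^{\fd-2}\cap\tilde L^1B_r^{\fd-1},\\
a\ \mbox{ in }\ \tilde L^\infty B_r^{\fd-2}\cap\tilde L^2\big(B_r^{\fd-2}\cap B_r^{\fd-1}\big)\cap\tilde L^1\big(B_r^{\fd-1}\cap B_r^\fd\big).
\end{gather*}
We estimate the terms of $\cN$ by \eqref{laws}.
\begin{itemize}
\item The terms $n\otimes u$, $Q(\n q,\n a)$ and $(P'(\rho)-P'(1))a$ are products of type $\tilde L^2B^\fd\cdot\tilde L^2B_r^{\fd-2}$. The terms $a\,u\otimes u$ and $(P'(1)-p)a$ are estimated with $a\in\tilde L^\infty B_r^{\fd-2}$. All of them are $O(\eta y)$ in $\tilde L^1B_r^{\fd-2}$.
\item The product $au$ is $O(\eta y)$ in $\tilde L^1B_r^{\fd-1}$. Hence $n-au$ and $z$ are $O(y)$ in this space, and $az$ is $O(\eta y)$ there.
\item We have $z=O(\eta)$ in $\tilde L^\infty B^{\fd-1}$. The terms $(n-au)\otimes z$, $Q(\n a,\n a)$ and $P_2a^2$ are products of type $\tilde L^\infty B^{\fd-1}\cdot\tilde L^1B_r^{\fd-1}$, so they are $O(\eta y)$ in $\tilde L^1B_r^{\fd-2}$.
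\item By part 2 of Proposition \ref{prod}, $a^2$ is $O(\eta y)$ in $\tilde L^1B_r^\fd$.
\end{itemize}
Thus $\|\cN\|_{\tilde L^1_JB_r^{\fd-3}}\ls\eta y$. Localizing \eqref{eqn}, we get
\begin{multline*}
\d_tn_j-\rho^{-1}\cA n_j+\rho\n(p-\kappa\Delta)a_j\\
=\ddj(G-\cN)+pq\n a_j+[\cA\ddj,\rho^{-1}]n+\kappa[\n\Delta\ddj,\rho]a.
\end{multline*}
After multiplication by $2^{j(\fd-3)}$, the $L^1(J;L^2)$ norms of the last three terms are $O(\eta y)$ in $\ell^r$. For the first one we use $\|q\|_{L^2_JL^\infty}\ls\eta$. For the other two we use Lemma \ref{comm}, with $\sigma=\fd-2$ and $\sigma=\fd-1$ respectively. Lemma \ref{block}, with $\ee=0$, $v=0$ and $(\beta_1,\beta_2,\beta_3)=(1,\rho^{-1},\rho)$, now gives
$$y\leq C\Big(\|V(t_0)\|_{X_r^{\fd-2}}+\|(F,G)\|_{L^1(J;X_r^{\fd-2})}+\eta y\Big).$$
We fix $\eta$ with $C\eta\leq\frac12$ and iterate over the intervals, whose number does not depend on $\tau$. The bound for $z$ was obtained along the way. $\blacksquare$

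\subsection{The consistency error}

Let $m_\ee=\re\ue$. The functions $\qe$ and $\ue$ are absolutely continuous in time with values in $L^2_{loc}$, so we may pass to the conservative form:
$$\d_t\qe+\div m_\ee=0,\qquad\d_tm_\ee+\Phi(\qe,m_\ee)=\cR\overset{def}{=}\kappa\big(\re\n L_\ee\qe-\cK(\qe)\big).$$

\begin{lem}\label{resid}
For every $\tau\geq\ee^2$ we can write $\cR=\cR_1+\cR_2$ with
$$\|\cR_1\|_{L^1_I(B^{\fd-2}\cap B^{\fd-1})}+\frac1\tau\|\cR_2\|_{L^1_IB_r^{\fd-3}}\ls\omega(\ee/\sqrt\tau).$$
If $\int|x|^4\phi\,dx<\infty$, then $\|\cR\|_{L^1_IB_r^{\fd-3}}\ls\ee^2$.
\end{lem}

\noindent\textbf{Proof:} Suppose first that $\qe$ has bounded spectrum. Then $\cR=\kappa(1+\qe)\n M_\ee\qe$. With $\Psi(\xi)=\xi M_\ee(\xi)$, symmetrizing the convolution gives
$$\hat\cR(\xi)=i\kappa\Psi(\xi)\hat\qe(\xi)+\frac{i\kappa}{2(2\pi)^d}\int\big(\Psi(\zeta)+\Psi(\xi-\zeta)\big)\hat\qe(\zeta)\hat\qe(\xi-\zeta)\,d\zeta.$$
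The function $\Psi$ is odd, $|\n\Psi|\ls k_\ee$ by \eqref{Mk}, and $k_\ee$ is radially nondecreasing. Therefore
$$|\Psi(\zeta)+\Psi(\xi-\zeta)|=|\Psi(\zeta)-\Psi(\zeta-\xi)|\ls|\xi|\big(k_\ee(\zeta)+k_\ee(\xi-\zeta)\big),$$
and
\begin{equation}
|\hat\cR|\ls|\xi|\Big(k_\ee|\hat\qe|+|\hat\qe|*\big(k_\ee|\hat\qe|\big)\Big).
\label{pointwise}
\end{equation}
This extends to the general case by truncating the high frequencies of $\qe$. Indeed the truncation decreases the right-hand side, which is locally integrable by the bounds below, and the corresponding $\cR$ converge in $\cS'$.

Define $f$ and $g$ by $\hat f=|\hat\qe|$ and $\hat g=\min(|\xi|^2,\ee^{-2})|\hat\qe|$. Our Besov norms depend only on the modulus of the Fourier transform. So by Theorem \ref{thexist}, $f$ is bounded in $L^\infty_IB^\fd$ and $g$ is bounded in $L^1_I(B^{\fd-1}\cap B^\fd)$. The functions $g_1=(1+f)g$ and $g_2=-(1+f)\Delta g$ have nonnegative even Fourier transforms, and
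$$\|g_1\|_{L^1_I(B^{\fd-1}\cap B^\fd)}+\|g_2\|_{L^1_IB_r^{\fd-2}}\leq C.$$
By \eqref{pointwise} and \eqref{ktau}, $|\hat\cR|\ls\omega(\ee/\sqrt\tau)|\xi|(\hat g_1+\tau\hat g_2)$. It suffices to take $\hat\cR_1=\hat\cR\,\hat g_1/(\hat g_1+\tau\hat g_2)$, with the value $0$ where the denominator vanishes. With a fourth moment, Lemma \ref{symb} gives directly $|\hat\cR|\ls\ee^2|\xi|\hat g_2$. $\blacksquare$

\subsection{The upper bound}

In the rest of the paper,
$$W=(a,w)=U_\ee-U,\qquad V_\ee=(a,m_\ee-m)=(a,\re w+au).$$
We have $\|V_\ee(t)\|_X\approx\|W(t)\|_X$. By Theorem \ref{thexist}, $V_\ee$ tends to $0$ in the norm that must be small in Proposition \ref{weak}.

Fix $\tau\in I\setminus\{0\}$ and put $\delta=\omega(\ee/\sqrt\tau)$. As $\|W\|_{E_\ee(I)}\leq1$, it is enough to prove \eqref{upper} when $\delta\leq\delta_0$, where $\delta_0<\omega(1)$ is a small constant. Then $\tau\geq\ee^2$, and \eqref{doubling} gives
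\begin{equation}
\ee^2\ls\tau\delta.
\label{epsdelta}
\end{equation}

\subsubsection{Step 1: The low frequencies}

Let $Z(t)=\int_0^t\cR_1\,dt'$. It is $O(\delta)$ in $\tilde L^\infty(B^{\fd-2}\cap B^{\fd-1})$. If $\ee_0$ and $\delta_0$ are small, Proposition \ref{weak} applies to $V=V_\ee-(0,Z)$, with $F=-\div Z$ and
$$G=\cR_2+\div\Big(\frac{Z\otimes Z}{\re}-Z\otimes\ue-\ue\otimes Z\Big)+\cA\frac Z\re.$$
By \eqref{laws}, $(F,G-\cR_2)$ is $O(\delta)$ in $L^\infty X_r^{\fd-2}$. Hence $\|V\|_{E^{\fd-2}_{0,r}([0,\tau])}\ls\tau\delta$. For $0<t\leq\tau$ and $N\geq1$ we deduce
\begin{equation}
\sum_{4^j\leq N/t}2^{j(\fd-1)}|V_\ee(t)|_j\ls\delta+\frac Nt\tau\delta\ls\frac Nt\tau\delta.
\label{low}
\end{equation}

\subsubsection{Step 2: The high frequencies}

We claim that for all large $N$ and almost all $t\in]0,\tau]$,
\begin{equation}
\|W(t)\|_X\leq C\Big(\frac Nt\tau\delta+\frac tN\|W(t)\|_{Y_\ee}\Big),
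\label{nash}
\end{equation}
with $C$ independent of $N$. If $t\leq N\ee^2$, this follows from \eqref{epsdelta} and $\|W\|_X\leq1$.

If $t>N\ee^2$, then $4^j>N/t$ implies $\gamma_j>N/t$. Therefore
$$\sum_{4^j>N/t}2^{j(\fd-1)}|V_\ee|_j\leq\frac tN\|W\|_{Y_\ee}+\Big(\frac tN\Big)^{1/2}\|\re w+au\|_{B^\fd}.$$
By \eqref{interp} and \eqref{smoothest},
$$\|\re w+au\|_{B^\fd}\ls\|W\|_X^{1/2}\|W\|_{Y_\ee}^{1/2}+t^{-1/2}\|W\|_X.$$
Adding \eqref{low}, we obtain
$$\|W\|_X\ls\frac Nt\tau\delta+\frac tN\|W\|_{Y_\ee}+\Big(\frac tN\|W\|_{Y_\ee}\Big)^{1/2}\|W\|_X^{1/2}+N^{-1/2}\|W\|_X,$$
which gives \eqref{nash} for large $N$.

\subsubsection{Step 3: The weighted estimate}

By \eqref{Mk} and \eqref{ktau}, $\|H_\ee\|_X\ls\delta\big(\|q\|_{B^{\fd+2}}+\tau\|q\|_{B^{\fd+4}}\big)$. With \eqref{smoothest} this yields
$$\|t^2H_\ee\|_{L^1([0,\tau];X)}\ls\tau^2\delta,\qquad\|H_\ee\|_{L^1(I\cap[\tau,\infty[;X)}\ls\delta.$$
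Now $\cL_\ee[W](t^2W)=2tW+t^2H_\ee$. Proposition \ref{apriori} and \eqref{nash} give
$$\|t^2W\|_{E_\ee([0,\tau])}\leq CN\tau^2\delta+\frac CN\|t^2W\|_{L^1([0,\tau];Y_\ee)}.$$
We fix $N$ so large that the last term is absorbed, and get $\|W(\tau)\|_X\ls\delta$. A last application of Proposition \ref{apriori}, starting from time $\tau$, proves \eqref{upper}.

\subsection{The lower bound}

Here the constants may depend on $J$. By \eqref{upper} and \eqref{doubling} we have $\|W\|_{E_\ee(J)}\ls\omega(\ee)$, which contains the second inequality of \eqref{lower}.

Since $q\not\equiv0$ on $J$, we can fix $j\in\Z$ and $\vartheta\in\cC_c^\infty(]t_1,t_2[)$ such that $g=\int\vartheta\,q_j\,dt\neq0$. From \eqref{diff},
$$\kappa\n M_\ee g=\int_J\ddj\Big(-\vartheta'w+\vartheta\big(-\rho^{-1}\cA w+\n\Lambda a+\ell(W)\big)\Big)dt,$$
where $\ell$ is taken with $\bar W=W$. The terms $w\cdot\n w$ and $a\cA w/(\rho\re)$ of $\ell(W)$ are $O(\|W\|^2_{E_\ee(J)})$ in $L^1_JB^{\fd-1}$. By \eqref{smoothest}, $q$ and $u$ are bounded in $B^\fd\cap B^{\fd+1}$ on $J$. So the $j$-th block of every other term is $O(\|W(t)\|_X)$ in $L^2$. For $\rho^{-1}\cA w$ this follows from Lemma \ref{comm} with $\sigma=\fd-3$ and summation index $\infty$, and for the rest from Proposition \ref{prod} and Lemma \ref{symb}. Thus
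\begin{equation}
\|\n M_\ee g\|\ls\|W\|_{L^1(J;X)}+\omega(\ee)^2.
\label{converse}
\end{equation}
On the other hand, $\hat g$ is supported in a fixed annulus. Using \eqref{Mequiv} and the inequality $\min(1,ss')\geq\min(1,s)\min(1,s')$, we find
$$\|\n M_\ee g\|\gtrsim\int M_\ee(\xi)|\hat g|\,d\xi\gtrsim\omega(\ee)\inf_{|\theta|=1}\int(\theta\cdot\xi)^2\min\big(1,(\theta\cdot\xi)^2\big)|\hat g|\,d\xi.$$
The last integral is a positive continuous function on the unit sphere, so its infimum is positive. Since $\omega(\ee)\to0$, \eqref{converse} implies the first inequality of \eqref{lower}. $\blacksquare$

\section{Proof of Theorem \ref{thrange}}

\subsection{The estimates}

We apply Proposition \ref{weak} to $V_\ee$, with $F=0$, $G=\cR$ and $z=w$. Set
$$c_j=2^{j(\fd-1)}\Big(\sup_I|V_\ee|_j+\int_I|W|_{j,\ee}\,dt\Big).$$
As $\gamma_j\leq4^j$, Lemma \ref{resid} gives $\|4^{-j}c_j\|_{\ell^r}\ls\ee^2$. This is part 2 for $\alpha=2$. Theorem \ref{thexist} gives $\sum c_j\ls1$. So for $0<\alpha<2$,
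$$\sum_j2^{-j\alpha}c_j\ls\sum_{2^j\leq1/\ee}\ee^22^{j(2-\alpha)}+\ee^\alpha\sum_{2^j>1/\ee}c_j\ls\ee^\alpha,$$
which completes part 2. If moreover $\alpha<d-1$, Proposition \ref{prod} applies to $w=(m_\ee-m-au)/\re$ and gives
$$\|w\|_{\tilde L^\infty B^{\fd-1-\alpha}}\ls\|m_\ee-m\|_{\tilde L^\infty B^{\fd-1-\alpha}}+\|a\|_{\tilde L^\infty B^{\fd-\alpha}}\|u\|_{\tilde L^\infty B^{\fd-1}}\ls\ee^\alpha.$$
This proves part 1.

\subsection{The case $\alpha>2$}

Suppose that \eqref{CHest} holds, and let $0<\theta<1$. If $2^j\leq\theta/\ee$ then $|W|_j=4^{-j}|W|_{j,\ee}$, and otherwise $|W|_j\leq\theta^{-2}\ee^2|W|_{j,\ee}$. Hence
$$\ee^{-2}\|W\|_{L^1(I;X)}\leq C\theta^{\alpha-2}+\theta^{-2}\|W\|_{E_\ee(I)}.$$
Letting $\ee\to0$ and then $\theta\to0$, we get $\|W\|_{L^1(I;X)}=o(\ee^2)$. As $\omega(\ee)\geq\omega(1)\ee^2$, this contradicts \eqref{lower} unless $\rho\equiv1$.

\subsection{The case $\alpha\geq d-1$}

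Let $d\in\{2,3\}$. The obstruction is that $w$, unlike $m_\ee-m$, acquires a nonzero mean value. We take Schwartz data $U_0=(q_0,u_0)$, so that $\Delta U\in E_0(I)$ by Lemma \ref{smooth}. We work with a fixed $\ee$, on a bounded time interval.

\subsubsection{Step 1: The mean value}

Put $\cN_0(U)=-u\cdot\n u+(\rho^{-1}-1)\cA u$. Then
\begin{equation}
\d_tw=\cA w+\n\big(\kappa L_\ee\qe-\kappa\Delta q-\Pi(\re)+\Pi(\rho)\big)+\cN_0(U_\ee)-\cN_0(U).
\label{mean}
\end{equation}
We have $2-\fd\in[\fd-1,\fd]$ and $3-\fd\in[\fd,\fd+1]$, and $a\in L^\infty(B^{\fd-2}\cap B^\fd)$ by the mass equation. It follows that the first two terms on the right of \eqref{mean} belong to $L^1B^{-\fd}$.

Next, $U$ and $W$ belong to $L^\infty L^2$. For $d=2$ this comes from $B^0\subset L^2$. For $d=3$ the equations show that $U-U_0$ and $W$ are bounded in $B^{-1/2}\cap B^{1/2}\subset L^2$. The first and second derivatives of $u$ and $w$ are in $L^1L^2$. So $\cN_0(U_\ee)-\cN_0(U)$ is integrable in time and space. Let $\bar m(t)$ be its integral over $[0,t]\times\R^d$.

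As $j\to-\infty$, the quantity $2^{-jd/2}\|f_j\|$ tends to $0$ if $f\in B^{-\fd}$, and to $c_d|\int f|$ if $f\in L^1$, where $c_d>0$. Therefore $2^{-jd/2}\|w_j(t)\|\to c_d|\bar m(t)|$, and
\begin{equation}
\bar m(t)\neq0\quad\Longrightarrow\quad w(t)\notin B^{\fd-1-\alpha}\ \mbox{ for all }\alpha\geq d-1.
\label{obstruction}
\end{equation}

\subsubsection{Step 2: Expansion for small times}

Let $z_\ee=\kappa\n M_\ee q_0$, so that $H_\ee(0)=(0,z_\ee)$. We have
$$\cL_\ee[W]\big(W-t(0,z_\ee)\big)=H_\ee(t)-H_\ee(0)-t\,\cL_\ee[W](0,z_\ee).$$
Here $H_\ee$ is continuous with values in $X$, and $\cL_\ee[W](0,z_\ee)\in L^1X$. By Proposition \ref{apriori}, as $\tau\to0$,
\begin{equation}
\|W-t(0,z_\ee)\|_{E_\ee([0,\tau])}=o(\tau).
\label{taylor}
\end{equation}
Integration by parts gives
$$\int\big(\cN_0(U_\ee)-\cN_0(U)\big)dx=\cI(U,w)+\int\Big(w\,\div w-\frac{a\,\cA(u+w)}{\rho\re}\Big)dx,$$
where
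$$\cI(U,w)=\int\big(w\,\div u+u\,\div w+(\rho^{-1}-1)\cA w\big)dx.$$
We use the regularity of $U$ and the inequality $|\int fg|\ls\|f\|_{B^\sigma}\|g\|_{B^{-\sigma}}$. They show that $|\cI(U,w)|\ls\|w\|_{B^{\fd-1}}$, and that the remaining integral is at most
$$C\|a\|_{B^{\fd-1}}+C\|W\|_X\|w\|_{B^{2-\fd}}.$$
By \eqref{taylor} and \eqref{interp}, the integral of this bound over $[0,\tau]$ is $o(\tau^2)+O(\tau^{5/2})$. Consequently
\begin{equation}
\bar m(\tau)=\frac{\tau^2}2\,\cI(U_0,z_\ee)+o(\tau^2).
\label{meanexp}
\end{equation}

\subsubsection{Step 3: Choice of the data}

As $\ee\to0$, the symbol $\ee^{-2}M_\ee(\xi)$ stays below $C|\xi|^4$ and tends to the polynomial $M_*(\xi)=\frac1{24}\int(x\cdot\xi)^4\phi\,dx$, which is positive for $\xi\neq0$. Thus
$$\ee^{-2}\cI(U_0,z_\ee)\longrightarrow\cI(U_0,z_*),\qquad z_*=\kappa\n M_*(D)q_0.$$
Take any small nonzero $q_0\in\cS$. Then $\psi=\div z_*$ is a nonzero Schwartz function. Choose the divergence-free field $u_0=s(\d_2^2\psi,-\d_1\d_2\psi)$, with third component $0$ if $d=3$. The first component of $\cI(U_0,z_*)$ is an affine function of $s$, with slope $-\|\d_2\psi\|^2\neq0$. So it is nonzero for some arbitrarily small $s$.

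For such data and every small $\ee$, \eqref{meanexp} and \eqref{obstruction} show that $w(t)\notin B^{\fd-1-\alpha}$ for all small $t>0$. This completes the proof of the theorem. $\blacksquare$

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{comm}:} We may assume that $b\in B^\fd$. With $\psi_j=\psi(2^{-j}D)$, Bony's decomposition gives
$$[\psi_j,b]f=[\psi_j,T_b]f-\sum_kb_k\,\dot S_{k+2}\psi_jf+\psi_jT_fb+\psi_jR(b,f).$$
Let $x_k=2^{k(\fd+1)}\|b_k\|$ and $y_k=2^{k\sigma}\|f_k\|$, and let $N$ be a large integer depending on $\psi$. We multiply the $L^2$ norm of each term by $2^{j(\sigma+1)}$.

The first two terms then give at most $C\|x\|_{\ell^1}\sum_{|k-j|\leq N}y_k$. For the first one we use $\|[\psi_j,h]\|_{L^2\to L^2}\ls2^{-j}\|\n h\|_{L^\infty}$. In the second one only the indices $k\geq j-N$ contribute, and $\|b_k\|_{L^\infty}\ls2^{-k}x_k$. By Bernstein's inequalities, the last two terms give at most
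$$C\|x\|_{\ell^1}\sum_{k\leq j+N}2^{(k-j)(\fd-\sigma)}y_k+C\sum_{k\geq j-N}2^{(j-k)(\sigma+1+\fd)}x_k(y_{k-1}+y_k+y_{k+1}).$$
Young's inequality for series concludes. At the endpoint the last sum is bounded by $3\|x\|_{\ell^1}\|y\|_{\ell^\infty}$. For Chemin-Lerner norms, one applies H\"older's inequality in time before summing. $\blacksquare$

\medskip

\noindent\textbf{Proof of Lemma \ref{symb}:} The continuous function $1-\hat\phi(\xi)=\int(1-\cos(x\cdot\xi))\phi\,dx$ is equivalent to $|\xi|^2$ at the origin, is positive for $\xi\neq0$, and tends to $1$ at infinity. This gives the first claim. With $y=\ee\,x\cdot\xi$, conditions \eqref{pot} give
$$M_\ee(\xi)=\frac1{\ee^2}\int\Big(\cos y-1+\frac{y^2}2\Big)\phi\,dx,\qquad\n M_\ee(\xi)=\frac1\ee\int x\,(y-\sin y)\,\phi\,dx.$$
Since $\cos y-1+y^2/2\approx y^2\min(1,y^2)$ and $|y-\sin y|\ls|y|\min(1,y^2)$, we obtain \eqref{Mequiv} and \eqref{Mk}.

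If $\ee|\xi|\leq1$, then \eqref{ktau} is \eqref{doubling} with $s=\ee/\sqrt\tau$ and $\theta=\sqrt\tau|\xi|$. If $\ee|\xi|>1$, we use $k_\ee\leq2d|\xi|^2$ and $\omega(1)\leq\tau\ee^{-2}\omega(\ee/\sqrt\tau)$. The last claim follows from the bound $\omega(s)\ls\min(1,s^2)$, which holds when the fourth moment is finite. $\blacksquare$

\end{document}
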